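\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rim}{rim}
\DeclareMathOperator{\tp}{top}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}

\title[LLT polynomials and cylindric Schur functions]{Unique Factorization for Products of LLT Polynomials and of Cylindric Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cylindric Schur function of every connected cylindric diagram is irreducible. We prove the same for the LLT polynomial of every connected $\ell$-tuple of skew diagrams, both for generic $q$ and at every nonzero value of $q$ which is not a root of unity of order less than $\ell$. None of these roots of unity can be allowed. It follows that products of such functions determine their factors, up to powers of $q$ in the LLT case.
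\end{abstract}

\maketitle

\section{Introduction}

Many families of symmetric functions $f_D$ are indexed by diagrams, in such a way that $f_D$ is the product of the functions of the connected components of $D$. To decide when two members of such a family are equal, one first has to know whether they factor in any other way. Suppose that
\begin{equation}\label{eq:prod}
f_{D_1}\cdots f_{D_r}=f_{E_1}\cdots f_{E_s}
\end{equation}
with all the diagrams connected. One may ask:
\begin{enumerate}
\item Does \eqref{eq:prod} force $r=s$?
\item Can the factors on the two sides be matched with each other?
\item Is $f_D$ irreducible whenever $D$ is connected?
\end{enumerate}

For Schur functions, and more generally for irreducible characters of a simple Lie algebra, the first two questions were answered by Rajan \cite{Raj}. For skew Schur functions the third question has a positive answer, due to Barekat, Reiner and van Willigenburg \cite{BRW}, who completed an argument of \cite{RSW}. Their proof uses the Jacobi--Trudi determinant. McNamara and Ward \cite{MW} asked the third question for generating functions of labelled posets, and Liu and Weselcouch \cite{LW} answered it for natural labellings.

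In this paper we answer all three questions for two standard generalizations of skew Schur functions, which the results above do not cover:
\begin{enumerate}
\item The LLT polynomials $G_{\bD}$ of Lascoux, Leclerc and Thibon \cite{LLT}. These are $q$-deformations of products of skew Schur functions.
\item The cylindric Schur functions $s_D$ \cite{GK,McN,Pos}. These encode the three-point Gromov--Witten invariants of Grassmannians.
\end{enumerate}
Let $K$ be a field of characteristic zero and $\Lambda$ the ring of symmetric functions over $K$. Connectedness is defined in Section~\ref{sec:prelim}; connected objects are nonempty. Our first result is the following.

\begin{theorem}\label{thm:llt}
Let $\ell\ge1$, and let $q\in K^\times$ satisfy $q^j\ne1$ for $1\le j<\ell$. Then $G_{\bD}$ is irreducible in $\Lambda$ for every connected $\ell$-tuple $\bD$ of skew diagrams. Moreover, if
\[
G_{\bD_1}\cdots G_{\bD_r}=G_{\bE_1}\cdots G_{\bE_s}
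\]
for connected $\ell$-tuples $\bD_i,\bE_j$, then $r=s$, and there are $\sigma\in\mathfrak S_r$ and integers $e_i$ with $G_{\bD_i}=q^{e_i}G_{\bE_{\sigma(i)}}$ for all $i$.
\end{theorem}

Generic $q$ is the case $K=\mathbb C(q)$, and the case $\ell=1$ is the theorem of \cite{BRW}. Irreducibility fails at each of the excluded roots of unity (Example~\ref{ex:sharp}). At these values we still obtain a bound on the number of irreducible factors (Corollary~\ref{cor:bound}).

Our second result concerns diagrams drawn on a cylinder.

\begin{theorem}\label{thm:cyl}
The function $s_D$ is irreducible in $\Lambda$ for every connected cylindric diagram $D$. Moreover, if
\[
s_{D_1}\cdots s_{D_r}=s_{E_1}\cdots s_{E_s}
\]
for connected cylindric diagrams $D_i,E_j$, possibly on different cylinders, then $r=s$, and there is $\sigma\in\mathfrak S_r$ with $s_{D_i}=s_{E_{\sigma(i)}}$ for all $i$.
\end{theorem}

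To our knowledge, irreducibility had not been decided in general for either family, although we do not know a place where it is stated as a conjecture. The question of McNamara and Ward for arbitrary labelled posets is not settled here.

Both proofs rest on one observation. Add an even variable $x$ and an odd variable $y$ to a nonconstant symmetric function. Then the part of highest degree in $x,y$ is divisible by $x+y$. For a connected LLT polynomial the factor $x+y$ occurs exactly once. For a diagram winding around a cylinder we use a modified substitution, under which it does not occur at all.

Several ingredients are known. The evaluation of a skew Schur function at one even and one odd variable is classical \cite[Chapter I]{Mac}. Two-letter super fillings were used in \cite{HHL} to evaluate Macdonald polynomials. The operator identity \eqref{eq:EH} below is due to Postnikov \cite{Pos}. The use of a generator in which the function has degree one follows \cite{BRW}.

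Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tech} contains the observation above and the facts we need about diagrams. Theorems~\ref{thm:llt} and~\ref{thm:cyl} are proved in Sections~\ref{sec:llt} and~\ref{sec:cyl}.

\section{Preliminaries}\label{sec:prelim}

Symmetric functions are taken in variables $z_1,z_2,\dots$. We regard $\Lambda$ as the polynomial ring $K[p_1,p_2,\dots]$ in the power sums. It is a unique factorization domain.

\subsection{Diagrams}
A \emph{cell} is a point $u=(i,j)\in\Z^2$, lying in row $i$ and column $j$. Its \emph{content} is $c(u)=j-i$, and a \emph{diagonal} is the set of cells of a given content. We give $\Z^2$ the product order. A set $D$ of cells is \emph{convex} if $u\le v\le w$ and $u,w\in D$ imply $v\in D$. A \emph{skew diagram} is a finite convex set.

A \emph{tableau} on a convex set $D$ is a map $T:D\to\{1,2,\dots\}$ which increases weakly along rows and strictly along columns. For finite $D$ we put $z^T=\prod_u z_{T(u)}$.

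Two cells whose contents differ by at most one are comparable. If both lie in a convex set $D$, they are therefore joined by a path of adjacent cells of $D$.

\subsection{LLT polynomials}
We use the description in \cite{HHL}, with the opposite sign convention for contents. Let $\bD=(D^1,\dots,D^\ell)$ be a tuple of skew diagrams, identified with the disjoint union of its members. The \emph{adjusted content} of $u\in D^i$ is
\[
\tilde c(u)=c(u)+i/\ell.
\]
An ordered pair $(u,v)$ of cells is \emph{attacking} if $0<\tilde c(v)-\tilde c(u)<1$. A tableau $T$ on $\bD$ consists of a tableau on each $D^i$. Let $\inv(T)$ be the number of attacking pairs $(u,v)$ with $T(u)>T(v)$. The LLT polynomial is
\[
G_{\bD}=\sum_T q^{\inv(T)}z^T.
\]
It is a symmetric function \cite{LLT,HHL}.

List the adjusted contents occurring in $\bD$ in increasing order, and cut the list wherever two consecutive terms differ by more than $1$. This divides $\bD$ into tuples of skew diagrams, which we call its \emph{components}. We say that $\bD$ is \emph{connected} if it has exactly one component. Equivalently, its cells form a connected graph when we join attacking cells, and also adjacent cells of the same $D^i$. Clearly $G_{\bD}$ is the product of the LLT polynomials of the components.

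\subsection{Adding an even and an odd variable}
Let $\tau:\Lambda\to\Lambda[x,y]$ be the $K$-algebra homomorphism given by
\[
\tau(p_m)=p_m+x^m-(-y)^m.
\]
Consider the ordered alphabet $\mathsf x<\mathsf y<1<2<\cdots$. A \emph{super tableau} is a filling by these letters which increases weakly along rows and columns, and in which $\mathsf y$ is not repeated in a row and no other letter is repeated in a column. For a super tableau $T$ on $\bD$, let $\inv(T)$ count the attacking pairs $(u,v)$ such that $T(u)>T(v)$ or $T(u)=T(v)=\mathsf y$. Put $z_{\mathsf x}=x$ and $z_{\mathsf y}=y$. The superization formula \cite[Sections 4 and 10]{HHL} states that
\begin{equation}\label{eq:super}
\tau(G_{\bD})=\sum_{T\text{ super}}q^{\inv(T)}z^T.
\end{equation}

\subsection{Cylindric Schur functions}\label{sub:cyl}
Fix integers $0<k<n$, and let $\pi=(-k,n-k)$. Translation by $\pi$ raises contents by $n$. A \emph{cylindric ideal} is an order ideal of $\Z^2$, different from $\emptyset$ and $\Z^2$, which is invariant under this translation. It meets every diagonal in a half-line.

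For cylindric ideals $\mu\subseteq\lambda$, the difference $D=\lambda/\mu$ is a \emph{cylindric diagram}. It is convex and consists of finitely many $\pi$-orbits, whose number we denote by $|D|$. Define
\[
s_D=\sum_T z^T,
\]
where $T$ runs over the $\pi$-invariant tableaux on $D$, and $z^T$ has one factor for each orbit. This is a symmetric function \cite{GK,McN,Pos}.

We call $D$ \emph{connected} if its orbits form a connected graph under adjacency. We call $D$ \emph{winding} if it meets every diagonal; a winding diagram is connected. Suppose instead that $D$ misses the diagonal of content $c$. Then its cells with contents strictly between $c$ and $c+n$ form a skew diagram $D'$. We have $s_D=s_{D'}$, and $D$ is connected exactly when $D'$ is.

\section{Technical results}\label{sec:tech}

\subsection{}
Let $\mathbf a=(a_m)_{m\ge1}$ be a sequence in which $a_m\in K[x,y]$ is homogeneous of degree $m$. Define a $K$-algebra homomorphism $\tau_{\mathbf a}:\Lambda\to\Lambda[x,y]$ by $p_m\mapsto p_m+a_m$. It is injective, since setting $x=y=0$ undoes it.

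For $f\ne0$, let $\tp_{\mathbf a}(f)$ be the nonzero homogeneous component of $\tau_{\mathbf a}(f)$ of highest total degree in $x,y$. When $a_m=x^m-(-y)^m$ for all $m$, we drop the subscript. Let $\nu(f)$ be the multiplicity of $x+y$ as a factor of $\tp(f)$.

\begin{proposition}\label{prop:top}
Let $f,g\in\Lambda$ be nonzero.
\begin{enumerate}
\item We have $\tp_{\mathbf a}(fg)=\tp_{\mathbf a}(f)\tp_{\mathbf a}(g)$ for every $\mathbf a$. In particular, $\nu(fg)=\nu(f)+\nu(g)$.
\item If $f$ is not constant, then $\nu(f)\ge1$.
\item The number of irreducible factors of $f$, counted with multiplicity, is at most $\nu(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $\Lambda[x,y]$ is a domain in which $x+y$ is prime.

For (2), note that $\tau(f)$ becomes $f$ when we put $y=-x$. So each component of $\tau(f)$ of positive degree in $x,y$ vanishes at $y=-x$, and is therefore divisible by $x+y$. It remains to see that one of these components is nonzero. By the chain rule,
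\[
\frac{\partial\,\tau(f)}{\partial x}\Big|_{y=-x}=\sum_{m\ge1}m\,x^{m-1}\frac{\partial f}{\partial p_m}.
\]
The right side is nonzero, since $f$ is not constant and $K$ has characteristic zero.

Part (3) follows from (1) and (2).
\end{proof}

\subsection{}
To compute $\tp(f)$ for our two families, we need to know where the letters $\mathsf x$ and $\mathsf y$ can be placed.

\begin{definition}
Let $D$ be a skew or cylindric diagram. A \emph{hook filling} of $D$ is a super tableau on $D$ using only $\mathsf x$ and $\mathsf y$. A \emph{head} of $D$ is a cell $u\in D$ such that $D$ has no cell of content $c(u)+1$. We put
\[
\rim D=\{u\in D:u-(1,1)\notin D\},\qquad D^\circ=D\setminus\rim D.
\]
For a tuple, these notions are applied to each member.
\end{definition}

\begin{proposition}\label{prop:rim}
Let $D$ and $R$ be skew or cylindric diagrams.
\begin{enumerate}
\item The diagram $R$ has a hook filling if and only if it has at most one cell on each diagonal.
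\item In that case, each cell $u\in R$ which is not a head has exactly one of $u+(0,1)$ and $u-(1,0)$ in $R$. Its entry must be $\mathsf x$ in the first case and $\mathsf y$ in the second. The entries of the heads are arbitrary.
\item The set $\rim D$ is an order ideal of $D$, with exactly one cell on each diagonal met by $D$. It contains every order ideal of $D$ which has a hook filling.
\end{enumerate}
\end{proposition}

\begin{proof}
Two adjacent entries of a row must read $\mathsf{xx}$ or $\mathsf{xy}$. Two adjacent entries of a column must read $\mathsf{xy}$ or $\mathsf{yy}$. So a map $T:R\to\{\mathsf x,\mathsf y\}$ is a hook filling precisely when, for all $u\in R$,
\begin{equation}\label{eq:rule}
u+(0,1)\in R\ \Rightarrow\ T(u)=\mathsf x,\qquad
u-(1,0)\in R\ \Rightarrow\ T(u)=\mathsf y.
\end{equation}
If $R$ has two cells on a diagonal, then by convexity it contains a $2\times2$ square. One cell of the square is subject to both rules, so there is no hook filling. Otherwise no cell is subject to both rules, because $u+(0,1)$ and $u-(1,0)$ lie on the same diagonal.

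If $v\in R$ has content $c(u)+1$, then $v\ge u+(0,1)$ or $v\le u-(1,0)$. By convexity, one of the rules then applies to $u$. Neither rule applies to a head. This proves (1) and (2).

For (3), the cells of $D$ on a diagonal form a finite interval, and $\rim D$ contains just the first of them. Let $v\le u$ be cells of $D$ with $v\notin\rim D$. Then
\[
v-(1,1)\le u-(1,1)\le u,
\]
so $u-(1,1)\in D$ and $u\notin\rim D$. Hence $\rim D$ is an order ideal. Finally, an order ideal containing a cell $u\notin\rim D$ also contains $u-(1,1)$. By (1) it has no hook filling.
\end{proof}

In particular, $\rim D$ and $D^\circ$ are convex.

\subsection{}
The following standard fact removes the scalars which arise in comparing factorizations.

\begin{lemma}\label{lem:scalar}
Let $q\ne0$. Every LLT polynomial and every cylindric Schur function is nonzero. Two proportional LLT polynomials differ by a power of $q$. Two proportional cylindric Schur functions are equal.
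\end{lemma}

\begin{proof}
The columns of a skew or cylindric diagram $D$ are finite. Fill each of them with $1,2,3,\dots$, and call the result $T_0$. If $u$, $u+(0,1)$ and $u-(j,0)$ lie in $D$ for some $j\ge0$, then so does $u+(0,1)-(j,0)$, by convexity. Hence the rows of $T_0$ increase weakly, and $T_0$ is a tableau. In the cylindric case it is $\pi$-invariant.

Every tableau is entrywise at least $T_0$, and the same holds for tuples. So among the monomials $\prod z_i^{\alpha_i}$ of the function, $z^{T_0}$ is the only one which minimizes $\sum_i i\alpha_i$. Its coefficient is $q^{\inv(T_0)}$ for an LLT polynomial and $1$ for a cylindric Schur function. All the assertions follow.
\end{proof}

\section{Unique factorization for LLT polynomials}\label{sec:llt}

\subsection{}
Let $\bD$ be an $\ell$-tuple of skew diagrams, and let $q\in K^\times$ be arbitrary. For $u\in\rim\bD$, put
\[
b(u)=\#\{v\in\rim\bD:(u,v)\text{ is attacking}\}.
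\]
By Proposition~\ref{prop:rim}(3), each adjusted content occurring in $\bD$ belongs to exactly one cell of $\rim\bD$. Adjusted contents lie in $\frac1\ell\Z$, so
\begin{equation}\label{eq:b}
0\le b(u)\le\ell-1.
\end{equation}
Let $\mathcal H(\bD)$ be the set of heads of $\rim\bD$.

\begin{proposition}\label{prop:llttop}
There are integers $\alpha,\beta,\gamma\ge0$ such that
\[
\tp(G_{\bD})=q^{\alpha}x^{\beta}y^{\gamma}\prod_{u\in\mathcal H(\bD)}\bigl(x+q^{b(u)}y\bigr)\cdot G_{\bD^\circ}.
\]
\end{proposition}

\begin{proof}
In a super tableau, the cells containing $\mathsf x$ or $\mathsf y$ form an order ideal of each member of $\bD$, and this ideal has a hook filling. By Proposition~\ref{prop:rim}(3), these cells lie in $\rim\bD$. So the terms of \eqref{eq:super} have degree at most $|\rim\bD|$ in $x,y$. The terms of exactly this degree correspond to pairs consisting of a hook filling of $\rim\bD$ and a tableau on $\bD^\circ$, chosen independently.

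For such a super tableau, consider an attacking pair $(u,v)$.
\begin{enumerate}
\item If $u,v\in\bD^\circ$, the pair is counted exactly when it is counted for the tableau on $\bD^\circ$.
\item If $u\in\bD^\circ$ and $v\in\rim\bD$, it is always counted.
\item If $u\in\rim\bD$ and $v\in\bD^\circ$, it is never counted.
\item If $u,v\in\rim\bD$, it is counted exactly when $T(u)=\mathsf y$, whatever the value of $T(v)$.
\end{enumerate}
Summing over tableaux on $\bD^\circ$ gives $G_{\bD^\circ}$, and the pairs of type (2) give a fixed power of $q$. By (4), a cell $u\in\rim\bD$ contributes $x$ if its entry is $\mathsf x$, and $q^{b(u)}y$ if its entry is $\mathsf y$. By Proposition~\ref{prop:rim}(2), the entry is free for heads and fixed for all other cells.

This shows that the stated expression is the component of degree $|\rim\bD|$. It is nonzero by Lemma~\ref{lem:scalar}, so it equals $\tp(G_{\bD})$.
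\end{proof}

\begin{corollary}\label{cor:bound}
For every $q\ne0$, the number of irreducible factors of $G_{\bD}$ is at most
\[
\nu(G_{\bD})=\#\{u\in\mathcal H(\bD):q^{b(u)}=1\}.
\]
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:top}(3) and~\ref{prop:llttop}.
\end{proof}

\subsection{}
We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
By \eqref{eq:b} and the hypothesis on $q$, we have $q^{b(u)}=1$ only when $b(u)=0$.

Let $u\in\rim\bD$. It is a head exactly when the adjusted content $\tilde c(u)+1$ does not occur in $\bD$. It has $b(u)=0$ exactly when no adjusted content strictly between $\tilde c(u)$ and $\tilde c(u)+1$ occurs. So both conditions hold if and only if $\tilde c(u)$ is the largest adjusted content in its component. Each component contains exactly one such cell of the rim. Hence $\nu(G_{\bD})$ is the number of components of $\bD$.

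If $\bD$ is connected, then $G_{\bD}$ is nonzero and homogeneous of positive degree. By Corollary~\ref{cor:bound} it is irreducible.

Given an equality of products, unique factorization in $\Lambda$ shows that $r=s$ and that the factors agree up to order and scalars. By Lemma~\ref{lem:scalar}, the scalars are powers of $q$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\bD$ consist of $\ell$ single cells of content $0$. This tuple is connected. Its LLT polynomial $G_\ell$ enumerates words of length $\ell$ by inversions, so its coefficients are the $q$-multinomial coefficients. Let $q$ be a root of unity of order $d<\ell$, and write $\ell=ad+e$ with $0\le e<d$. The $q$-Lucas theorem gives
\[
G_\ell=p_d^{\,a}\,G_e,
\]
where $G_0=1$. This is a special case of the factorization in \cite{LLT2}. Since $d<\ell$, either $a\ge2$, or $a=1$ and $e\ge1$. In both cases $G_\ell$ is reducible.
\end{example}

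\section{Unique factorization for cylindric Schur functions}\label{sec:cyl}

Fix $0<k<n$ and put $\varepsilon=(-1)^{k-1}$. We first show that, in any factorization of the function of a winding diagram into two factors, one factor involves only $p_1,\dots,p_{n-1}$. We then show that such a factor is constant.

\subsection{}
Let $V$ be the $K$-vector space with the cylindric ideals as a basis. Write $\langle\lambda,v\rangle$ for the coefficient of $\lambda$ in $v$. Define operators by
\[
H(x)\mu=\sum_\lambda x^{|\lambda/\mu|}\lambda,\qquad
E(y)\mu=\sum_\lambda y^{|\lambda/\mu|}\lambda,\qquad
S\mu=\mu+(1,1).
\]
In the first sum $\lambda\supseteq\mu$ and $\lambda/\mu$ has at most one cell in each column. In the second sum $\lambda\supseteq\mu$ and $\lambda/\mu$ has at most one cell in each row.

There are $n-k$ orbits of columns and $k$ orbits of rows. So $H(x)$ is a polynomial of degree at most $n-k$, and $E(y)$ is a polynomial of degree at most $k$. Both have constant term $1$, and both commute with the translation $S$. The symmetry of the cylindric Schur functions says that the coefficients of $H(x)$ commute with each other.

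\begin{lemma}\label{lem:hook}
Let $w_{\lambda/\mu}=\langle\lambda,E(y)H(x)\mu\rangle$.
\begin{enumerate}
\item We have $w_{\lambda/\mu}=0$ unless $\mu\subseteq\lambda\subseteq S\mu$.
\item If $\mu\subsetneq\lambda\subsetneq S\mu$, then $x+y$ divides $w_{\lambda/\mu}$.
\item We have $w_{S\mu/\mu}=x^{n-k}y^k$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:EH}
E(-x)H(x)=1-\varepsilon x^nS.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $w_{\lambda/\mu}$ enumerates the $\pi$-invariant hook fillings of $\lambda/\mu$. The diagram $S\mu/\mu$ has exactly one cell on each diagonal. So (1) follows from Proposition~\ref{prop:rim}(1).

In case (2), the diagram $\lambda/\mu$ meets some but not all diagonals. By periodicity it has a head, whose orbit contributes the factor $x+y$.

In case (3) there is no head, so there is exactly one hook filling. Start at a cell $u$ and pass $n$ times to the cell of the next content. This ends at $u+\pi$. So $n-k$ of the steps are $(0,1)$ and $k$ of them are $(-1,0)$. By \eqref{eq:rule}, the filling has weight $x^{n-k}y^k$.

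Putting $y=-x$ gives \eqref{eq:EH}.
\end{proof}

By \eqref{eq:EH}, the coefficients of $E(y)$ lie in the commutative algebra generated by $S$ and the coefficients of $H(x)$. Define elements $P_m$ of this algebra by
\[
\log H(x)=\sum_{m\ge1}P_m\frac{x^m}{m},\qquad P_0=-(n-k).
\]

\begin{lemma}\label{lem:period}
We have $P_{m+jn}=(\varepsilon S)^jP_m$ for all $m,j\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:EH},
\[
(1-\varepsilon x^nS)\sum_{m\ge1}P_mx^m=xH'(x)E(-x).
\]
The right side has degree at most $n$. Comparing coefficients of $x^{m+n}$ gives $P_{m+n}=\varepsilon SP_m$ for $m\ge1$.

The coefficient of $x^n$ on the right comes only from the term of degree $n-k$ in $H$ and the term of degree $k$ in $E$. It is therefore $n-k$ times the coefficient of $x^n$ in $H(x)E(-x)$. This gives $P_n=-(n-k)\varepsilon S=\varepsilon SP_0$. The lemma follows by induction on $j$.
\end{proof}

Now put
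\[
\Gamma=\prod_{i\ge1}H(z_i)=\exp\Bigl(\sum_{m\ge1}\frac{p_mP_m}{m}\Bigr).
\]
By the definition of a tableau, $s_{\lambda/\mu}=\langle\lambda,\Gamma\mu\rangle$. Writing $\partial_m=m\,\partial/\partial p_m$, we have
\begin{equation}\label{eq:der}
\partial_m\Gamma=\Gamma P_m.
\end{equation}
The operators $\Gamma$ and $P_m$ never remove cells. Hence, for cylindric ideals $\kappa$ and $\lambda$,
\begin{equation}\label{eq:vanish}
\langle\lambda,\Gamma P_m\kappa\rangle=0\qquad\text{if }\kappa\not\subseteq\lambda\text{ and }m\ge0.
\end{equation}

\subsection{}
The next two propositions are the two steps announced above.

\begin{proposition}\label{prop:small}
Let $D=\lambda/\mu$ be winding, and suppose that $s_D=fg$ in $\Lambda$. Then one of $f,g$ lies in $K[p_1,\dots,p_{n-1}]$.
\end{proposition}

\begin{proof}
Let $d\ge1$ be the least number of cells of $D$ on a diagonal. Then $S^d\mu\subseteq\lambda$, while $S^j\mu\not\subseteq\lambda$ for $j>d$. Put $F=s_{\lambda/S^d\mu}$, which is nonzero by Lemma~\ref{lem:scalar}.

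By \eqref{eq:der} and Lemma~\ref{lem:period},
\[
\partial_{dn}s_D=\langle\lambda,\Gamma P_{dn}\mu\rangle=-(n-k)\varepsilon^dF.
\]
Using also \eqref{eq:vanish}, we get for every $m\ge0$
\[
\partial_{m+n}F=\varepsilon\,\langle\lambda,\Gamma P_mS^{d+1}\mu\rangle=0.
\]
The second equation says that $F\in K[p_1,\dots,p_{n-1}]$. The first then says that $s_D$ has degree exactly one in $p_{dn}$, and that the coefficient of $p_{dn}$ is a nonzero scalar multiple of $F$.

So one of the two factors, say $g$, does not involve $p_{dn}$. Comparing coefficients of $p_{dn}$ shows that $g$ divides $F$. A divisor of a nonzero polynomial involves only variables of that polynomial. Hence $g\in K[p_1,\dots,p_{n-1}]$.
\end{proof}

\begin{proposition}\label{prop:nosmall}
Let $D=\lambda/\mu$ be winding. Then no nonconstant element of $K[p_1,\dots,p_{n-1}]$ divides $s_D$.
\end{proposition}

\begin{proof}
Define $\mathbf a=(a_m)$ by
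\[
a_m=\begin{cases}
x^m-(-y)^m,& n\nmid m,\\[2pt]
x^m-(-y)^m+\dfrac{n}{n-k}(-y)^m,& n\mid m.
\end{cases}
\]
By Lemma~\ref{lem:period},
\[
\sum_{j\ge1}\frac{n}{n-k}(-y)^{jn}\frac{P_{jn}}{jn}
=-\sum_{j\ge1}\frac{\bigl(\varepsilon(-y)^nS\bigr)^j}{j}
=\log\bigl(1-\varepsilon(-y)^nS\bigr).
\]
Together with \eqref{eq:EH} at $x=-y$, this gives
\[
\exp\Bigl(\sum_{m\ge1}\frac{a_mP_m}{m}\Bigr)
=H(x)\,H(-y)^{-1}\bigl(1-\varepsilon(-y)^nS\bigr)=E(y)H(x).
\]
Therefore
\[
\tau_{\mathbf a}(s_D)=\langle\lambda,\Gamma E(y)H(x)\mu\rangle
=\sum_{\mu\subseteq\kappa\subseteq\lambda}w_{\kappa/\mu}\,s_{\lambda/\kappa}.
\]
The polynomial $w_{\kappa/\mu}$ is homogeneous of degree $|\kappa/\mu|$. Since $D$ is winding, $S\mu\subseteq\lambda$. By Lemma~\ref{lem:hook}, the term $\kappa=S\mu$ has degree $n$ in $x,y$, and all other nonzero terms have smaller degree. As $s_{\lambda/S\mu}\ne0$, we obtain
\begin{equation}\label{eq:cyltop}
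\tp_{\mathbf a}(s_D)=x^{n-k}y^k\,s_{\lambda/S\mu}.
\end{equation}
This is not divisible by $x+y$.

Suppose that a nonconstant $g\in K[p_1,\dots,p_{n-1}]$ divides $s_D$. The maps $\tau_{\mathbf a}$ and $\tau$ agree on $p_1,\dots,p_{n-1}$, so $\tp_{\mathbf a}(g)=\tp(g)$. This is divisible by $x+y$, by Proposition~\ref{prop:top}(2). It also divides $\tp_{\mathbf a}(s_D)$, by Proposition~\ref{prop:top}(1). This contradicts \eqref{eq:cyltop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Let $D$ be connected. Then $s_D$ is nonzero and homogeneous of positive degree.

If $D$ is winding, Propositions~\ref{prop:small} and~\ref{prop:nosmall} show that one factor in any factorization $s_D=fg$ is constant. So $s_D$ is irreducible. If $D$ is not winding, then by \S\ref{sub:cyl} the function $s_D$ is the skew Schur function of a connected skew diagram. It is irreducible by Theorem~\ref{thm:llt} with $\ell=1$.

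The assertion about products follows from unique factorization in $\Lambda$ and Lemma~\ref{lem:scalar}. Neither of these requires the diagrams to lie on the same cylinder.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRW} F. Barekat, V. Reiner and S. van Willigenburg, \emph{Corrigendum to ``Coincidences among skew Schur functions''}, Adv. Math. \textbf{220} (2009), 1655--1656.

\bibitem{GK} I. M. Gessel and C. Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem{LLT2} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Green polynomials and Hall--Littlewood functions at roots of unity}, European J. Combin. \textbf{15} (1994), 173--180.

\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. \textbf{38} (1997), 1041--1068.

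\bibitem{LW} R. I. Liu and M. Weselcouch, \emph{$P$-partitions and quasisymmetric power sums}, Int. Math. Res. Not. (2021).

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{McN} P. McNamara, \emph{Cylindric skew Schur functions}, Adv. Math. \textbf{205} (2006), 275--312.

\bibitem{MW} P. R. W. McNamara and R. E. Ward, \emph{Equality of $P$-partition generating functions}, Ann. Comb. \textbf{18} (2014), 489--514.

\bibitem{Pos} A. Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. \textbf{128} (2005), 473--509.

\bibitem{Raj} C. S. Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. (2) \textbf{160} (2004), 683--704.

\bibitem{RSW} V. Reiner, K. M. Shaw and S. van Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. \textbf{216} (2007), 118--152.

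\end{thebibliography}

\end{document}
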